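\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\DeclareMathOperator{\twr}{twr}
\begin{document}
\title{On the Tower Height of Hypergraph Erd\H{o}s--Rogers Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Erd\H{o}s--Rogers function $f^{(k)}_{t,s}(N)$ is the order of the largest $K^{(k)}_t$-free induced subgraph that is guaranteed in a $K^{(k)}_s$-free $k$-graph on $N$ vertices. It is always at least a power of $\log_{(k-2)}N$. Upper bounds by iterated logarithms are known for $t=k$ and $t=k+1$. We prove that
\[
f^{(k)}_{t,s}(N)\le \log_{(k-4-\log^*(t-k))}N
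\]
for all $t\ge k+2$ with $\log^*(t-k)\le k-4$, once $s$ is large in terms of $k$. This determines the tower height up to an additive error $\log^*(t-k)+2$, for $t$ up to a tower of height $k-4$. We show that the term $\log^*(t-k)$ is unavoidable for hypergraphs obtained by iterated stepping-up. We also prove that $f^{(k)}_{k+2,s}(N)=(\log_{(k-2)}N)^{\Theta(1)}$ for large $s$. The main new tool finds a clique in any deep binary tree at only a polynomial cost in the depth.
\end{abstract}

\section{Introduction}
We write $K^{(k)}_t$ for the complete $k$-uniform hypergraph ($k$-graph) on $t$ vertices. For a $k$-graph $H$, let $\alpha_t(H)$ be the largest size of a vertex set spanning no $K^{(k)}_t$. For $k\le t<s$, the \emph{Erd\H{o}s--Rogers function} is
\[
f^{(k)}_{t,s}(N)=\min\{\alpha_t(H): H\text{ is a $K^{(k)}_s$-free $k$-graph on $N$ vertices}\}.
\]
It was introduced for graphs by Erd\H{o}s and Rogers \cite{ERo}, and for hypergraphs by Dudek and Mubayi \cite{DM}. Throughout, $k,t,s$ are fixed and $N$ is sufficiently large. Logarithms are binary, $\log_{(i)}$ is the $i$-fold logarithm, and $\log^*x$ is the least $i$ with $\log_{(i)}x\le1$. We put $\twr_1(x)=x$ and $\twr_{i+1}(x)=2^{\twr_i(x)}$.

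The Erd\H{o}s--Rado bound \cite{ERa} on off-diagonal Ramsey numbers gives
\begin{equation}\label{lower}
f^{(k)}_{t,s}(N)\ge f^{(k)}_{k,s}(N)\ge(\log_{(k-2)}N)^{\Omega(1)}.
\end{equation}
In the other direction, Dudek and Mubayi \cite{DM} proved for all $t\ge k\ge3$ that
\begin{equation}\label{dm}
f^{(k)}_{t,t+1}(N)=O\big((\log N)^{1/(k-2)}\big).
\end{equation}
The basic problem is thus to find the correct number of logarithms, which we call the tower height. Dudek and Mubayi, and also Conlon, Fox and Sudakov \cite{CFS}, asked whether (\ref{dm}) can be improved.

Iterated logarithms have since been obtained for the two smallest values of $t$. The case $t=k$ is the off-diagonal Ramsey problem. There (\ref{lower}) is tight up to the exponent for every $s$, and the last case was settled by Du, Hu, Liu and Wang \cite{DHLW3}. For $t=k+1$, Mubayi and Suk \cite{MS} proved $f^{(k)}_{k+1,k+2}(N)=O(\log_{(k-13)}N)$ when $k\ge 14$, and predicted that (\ref{lower}) is tight here too.

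\begin{conjecture}[Mubayi and Suk \cite{MS}]\label{conj}
For $k\ge4$, we have $f^{(k)}_{k+1,k+2}(N)=(\log_{(k-2)}N)^{\Theta(1)}$.
\end{conjecture}

Fan, Hu, Lin and Lu \cite{FHLL} improved the upper bound to $O(\log_{(k-3)}N)$, and Lin and Niu \cite{LN} to $(\log_{(k-3)}N)^{o(1)}$. Du, Hu, Liu and Wang proved that $f^{(k)}_{k+1,s}(N)=(\log_{(k-2)}N)^{\Theta(1)}$ for $s\ge k+7$ \cite{DHLW1}. They also proved the case $k=4$ of the conjecture with $K_5^{(4)}$ replaced by $K^{(4)}_5$ minus an edge \cite{DHLW2}.

Much less is known for $t\ge k+2$. Lin and Niu \cite{LN} showed that $f^{(4)}_{t,t+1}(N)=(\log N)^{o(1)}$ for all $t\ge4$, and asked whether a power of $\log\log N$ is an upper bound. We know of no published upper bound as small as a power of $\log\log N$ for any $k$ and any $s>t\ge k+2$.

Our main theorem shows that, for large $s$, almost all of the logarithms in (\ref{lower}) are needed, even when $t$ is enormous compared with $k$. Define $s_3=3$ and $s_k=4^{s_{k-1}}$.

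\begin{theorem}\label{main}
Let $t\ge k+2$, and suppose that $j=\log^*(t-k)\le k-4$. For every $s\ge s_k$, we have
\[
f^{(k)}_{t,s}(N)\le\twr_{j+1}\big((\log_{(k-3)}N)^{O(1)}\big)<\log_{(k-4-j)}N .
\]
\end{theorem}

The hypotheses imply $t<s_k$. Together with (\ref{lower}), the theorem places the tower height between $k-4-\log^*(t-k)$ and $k-2$. For example, the height is at least $k-9$ whenever $t\le k+2^{65536}$, and it is $(1-o(1))k$ whenever $t$ is at most a tower of height $o(k)$.

The construction is the variant of the Erd\H{o}s--Hajnal stepping-up (see \cite{GRS}) in which every non-monotone set is an edge. The work lies in finding cliques. A large vertex set contains a long monotone sequence or a deep binary tree. In the first case a clique of size $t$ comes from a clique of size $t-1$ one uniformity lower, at polynomial cost. In the second case we show that cliques of size $\lceil\log t\rceil$ suffice, at the cost of a single exponential. This cost is therefore paid only about $\log^*t$ times. The difficulty is that different branches of the tree use different levels. Making the branches homogeneous with the Ramsey theorem for chains in trees \cite{FHMST} would cost a tower whose height grows with $k$. We avoid this by running the induction on families of intervals instead of sets of vertices, and by assembling the clique along one carefully chosen branch (Lemma~\ref{tree}).

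If a $k$-graph $F$ has no independent set of size $t$, then a blue copy of $F$ spans no red $K^{(k)}_t$. So Theorem~\ref{main} has the following consequence for Ramsey numbers.

\begin{corollary}
Let $k,t,j,s$ be as in Theorem~\ref{main}, and let $n$ be large. Every $k$-graph $F$ on $n$ vertices with no independent set of size $t$ satisfies $r(K^{(k)}_s,F)>\twr_{k-3-j}(n)$.
\end{corollary}

For $t=k+2$ no logarithm is lost, and we determine the function up to the exponent.

\begin{theorem}\label{sharp}
For every $k\ge4$ and all sufficiently large $s$, we have $f^{(k)}_{k+2,s}(N)=(\log_{(k-2)}N)^{\Theta(1)}$. In particular, $f^{(4)}_{6,s}(N)=(\log\log N)^{\Theta(1)}$ for all $s\ge253$.
\end{theorem}

\noindent\textit{Remark.} Both theorems need $s$ to be much larger than $t$. They do not settle Conjecture~\ref{conj} or the question of Lin and Niu, which concern $s=t+1$.
\medskip

Proposition~\ref{limit} shows that Theorem~\ref{main} is optimal, up to seven logarithms, among all constructions that step up repeatedly from a $3$-graph. We could not extend this lower bound to arbitrary hypergraphs.

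\begin{question}
Is there an absolute constant $C$ such that $f^{(k)}_{t,s}(N)\ge\log_{(k+C-\log^*(t-k))}N$ throughout the range of Theorem~\ref{main}?
\end{question}

A positive answer would determine the tower height in this range up to an additive constant.

\section{Properties of the stepping-up technique}
Let $V=\{0,1,\ldots,2^M-1\}$. For distinct $u,v\in V$, let $\delta(u,v)\in\{0,\ldots,M-1\}$ be the highest binary digit in which $u$ and $v$ differ. If $u\le u'<v'\le v$, then $\delta(u',v')\le\delta(u,v)$.

A set $S=\{v_1<\cdots<v_p\}$ is \emph{monotone} if the numbers $\delta_i=\delta(v_i,v_{i+1})$ are strictly increasing or strictly decreasing. In that case we write $\delta(S)=\{\delta_1,\ldots,\delta_{p-1}\}$. The following property is standard; see \cite{GRS}.
\medskip

\textbf{Property I.} Let $S$ be monotone. Every nonempty $S'\subseteq S$ is monotone, with $\delta(S')\subseteq\delta(S)$. Every subset of $\delta(S)$ arises in this way.
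\medskip

A \emph{node} of \emph{level} $\ell\ge0$ is an interval $Q\subseteq V$ of the form $[a2^{\ell+1},(a+1)2^{\ell+1})$. Its lower and upper halves are denoted by $Q^0$ and $Q^1$. Any two nodes are nested or disjoint, and $\delta(u,v)$ is the level of the smallest node containing $u$ and $v$. For $\sigma\in\{0,1\}$, a \emph{$\sigma$-chain} is a sequence of nodes $Q_1,\ldots,Q_p$ with $Q_{i+1}\subseteq Q_i^\sigma$ for all $i<p$.

A \emph{$0$-tree} is a single vertex, and it has no nodes. For $y\ge1$, a \emph{$y$-tree} is a union $T=T'\cup T''$ of two $(y-1)$-trees with $T'\subseteq Q^0$ and $T''\subseteq Q^1$ for some node $Q$, called the \emph{root}. The set $\mathcal N(T)$ of nodes of $T$ is $\{Q\}\cup\mathcal N(T')\cup\mathcal N(T'')$. Thus a $y$-tree is a set of $2^y$ vertices. Taking the smallest node containing each pair of consecutive vertices of $S$ gives the next property.
\medskip

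\textbf{Property II.} If $S$ is a monotone subset of a $y$-tree $T$, then $\delta(S)$ is the set of levels of a $0$-chain or a $1$-chain in $\mathcal N(T)$. In particular, $|S|\le y+1$.
\medskip

We need two standard counting facts. The first is the Pascal-type bound used, for example, in \cite{LN}. The second is a Sauer--Shelah-type bound for trees.

\begin{lemma}\label{count}
Let $S\subseteq V$ and let $q,x,y\ge1$.
\begin{enumerate}
\item[(i)] If $S$ has no monotone subset of size $q+2$, then $|S|\le\binom{2q}{q}$.
\item[(ii)] If $|S|\ge(2x)^y$, then $S$ contains a monotone subset of size $x+1$ or a $y$-tree.
\end{enumerate}
\end{lemma}

\noindent\emph{Proof of Lemma \ref{count}.} When $|S|\ge2$, the smallest node containing $S$ splits it into a nonempty lower part and a nonempty upper part.

(i) Suppose that $S$ has no $(a+2)$-subset with increasing $\delta$'s and no $(b+2)$-subset with decreasing $\delta$'s. We show that $|S|\le\binom{a+b}{a}$. This is clear if $|S|\le1$, which is the case when $a=0$ or $b=0$. Otherwise the lower part satisfies the hypothesis for $(a-1,b)$ and the upper part satisfies it for $(a,b-1)$. The bound follows by induction.

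(ii) We show by induction on $y$ that a set with neither structure has at most $(2x)^{y-1}$ elements. This is clear for $y=1$. For $y\ge2$, one of the two parts of $S$ contains no $(y-1)$-tree. Remove that part, and repeat until one vertex remains. This vertex, together with one vertex from each removed lower part, forms a monotone set. So at most $x-1$ lower parts were removed, and the same holds for upper parts. Hence $|S|\le1+(2x-2)(2x)^{y-2}\le(2x)^{y-1}$.\hfill$\Box$
\medskip

Given a $(k-1)$-graph $G$ on $\{0,\ldots,M-1\}$, we define the $k$-graph $G^+$ on $V$ as follows. A $k$-set $S$ is an edge of $G^+$ if and only if
\begin{enumerate}
\item[\textbf{(I)}] $S$ is not monotone, or
\item[\textbf{(II)}] $S$ is monotone and $\delta(S)\in E(G)$.
\end{enumerate}
Any stepping-up construction in which monotone sets inherit their status from $G$ is a subgraph of $G^+$. A \emph{clique} of a $k$-graph is a set all of whose $k$-subsets are edges, so every set of fewer than $k$ vertices is a clique. Property I and Lemma~\ref{count}(i) give the following.
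\medskip

\textbf{Property III.} A monotone set $S$ is a clique of $G^+$ if and only if $\delta(S)$ is a clique of $G$. Consequently, if $G$ has no clique of size $s$, then every clique of $G^+$ has at most $\binom{2s-2}{s-1}<4^s$ vertices.

\section{The upper bound for $f^{(k)}_{t,s}(N)$}
Let $m\ge2$ be an integer, and let $H_0$ be the $3$-graph with no edges on $V_0=\{0,\ldots,m-1\}$. For $r\ge1$ put $H_r=H_{r-1}^+$, and denote its vertex set by $V_r$. Then $H_r$ is an $(r+3)$-graph on $\twr_{r+1}(m)$ vertices. By Property III, it has no clique of size $s_{r+3}$. It remains to bound $\alpha_t(H_r)$.

Consider a family of pairwise disjoint nonempty intervals of $V_r$. A \emph{transversal} is a set consisting of one vertex from each interval. The family is \emph{complete} if every transversal is a clique of $H_r$. Let $g_r(t)$ be the least $n\ge t$ such that among any $n$ pairwise disjoint nonempty intervals of $V_r$, some $t$ form a complete family. The condition is vacuous for $n>|V_r|$, so $g_r(t)$ is finite and $g_0(t)\le m+t$. Taking one-point intervals shows that $\alpha_t(H_r)<g_r(t)$.

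The following lemma is the key step.

\begin{lemma}\label{tree}
Let $r,h\ge1$ and $D=g_{r-1}(h)$. Every $2D^h$-tree $T\subseteq V_r$ contains an $h$-tree that is a clique of $H_r$.
\end{lemma}

\noindent\emph{Proof of Lemma \ref{tree}.} Call a $\sigma$-chain of $r+2$ nodes \emph{bad} if its levels do not form an edge of $H_{r-1}$. For sets of nodes $X$ and $Y$, call a tree $T'$ \emph{$(X,Y)$-good} if
\[
X\cup\mathcal N(T')\text{ contains no bad $0$-chain, and }Y\cup\mathcal N(T')\text{ contains no bad $1$-chain.}
\]
Goodness is preserved when $X$ or $Y$ is replaced by a subset. By Property II, an $(\emptyset,\emptyset)$-good tree is a clique of $H_r$. So it suffices to find an $(\emptyset,\emptyset)$-good $h$-tree in $T$.

We walk down one branch of $T$ in $D$ stages. Stage $i$ produces a set of nodes $B_i$ and a tree $T_i\subseteq T_{i-1}$, where $T_0=T$. For every $J\subseteq[D]$ with $|J|\le h$ we also define two sets $X_J$ and $Y_J$, each consisting of one node from $B_i$ for every $i\in J$. We start with $X_\emptyset=Y_\emptyset=\emptyset$, and the other sets are defined at stage $\max J$.

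At stage $i$, let $Q_1$ be the root of $T_{i-1}$, and let $Q_{a+1}$ be the root of the tree $T\cap Q_a^0$. For $J\subseteq[i-1]$ with $|J|<h$, we say that $Q_a$ \emph{accepts} $J$ if
\[
T\cap Q_a^1\text{ contains an $(X_J,Y_J\cup\{Q_a\})$-good $(h-|J|-1)$-tree.}
\]
Let $b$ be the first index such that every set accepted by $Q_b$ is also accepted by some $Q_a$ with $a<b$. There are at most $D^{h-1}$ sets $J$, and each of $Q_1,\ldots,Q_{b-1}$ accepts a set that no earlier node of this stage accepts. Hence $b\le D^{h-1}+1$. Put
\[
B_i=\{Q_1,\ldots,Q_b\}\qquad\text{and}\qquad T_i=T\cap Q_b^1 .
\]
For each $J\subseteq[i-1]$ with $|J|<h$, put
\[
X_{J\cup\{i\}}=X_J\cup\{Q_a\}\qquad\text{and}\qquad Y_{J\cup\{i\}}=Y_J\cup\{Q_b\},
\]
where the index $a$ depends on $J$ as follows. If $Q_b$ accepts $J$, we choose $a<b$ such that $Q_a$ accepts $J$. Otherwise we take $a=1$. Since $D(D^{h-1}+1)\le2D^h$, the tree $T$ is deep enough for all $D$ stages.

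Let $L_i\subseteq V_{r-1}$ be the smallest interval containing the levels of the nodes in $B_i$. Every node of $B_{i+1}$ is a proper subset of every node of $B_i$, so $L_1,\ldots,L_D$ are pairwise disjoint. By the definition of $D$, there is an $h$-set $I\subseteq[D]$ such that $\{L_i:i\in I\}$ is complete.

\begin{claim}\label{back}
For every initial segment $J$ of $I$, the tree $T_{\max J}$ contains an $(X_J,Y_J)$-good $(h-|J|)$-tree. Here $\max\emptyset=0$.
\end{claim}

\noindent\emph{Proof of Claim \ref{back}.} We use downward induction on $|J|$. The levels of $X_I$ form a transversal of $\{L_i:i\in I\}$, and so do the levels of $Y_I$. Hence neither set contains a bad chain, and any vertex of $T_{\max I}$ proves the claim for $J=I$.

Now let $J\ne I$. Let $i$ be the next element of $I$, put $J'=J\cup\{i\}$, and use the notation of stage $i$. By induction, $T_i=T\cap Q_b^1$ contains an $(X_{J'},Y_{J'})$-good $(h-|J|-1)$-tree $T'$. As $X_J\subseteq X_{J'}$ and $Y_{J'}=Y_J\cup\{Q_b\}$, the tree $T'$ shows that $Q_b$ accepts $J$. Therefore $X_{J'}=X_J\cup\{Q_a\}$, where $a<b$ and $Q_a$ accepts $J$. So $T\cap Q_a^1$ contains an $(X_J,Y_J\cup\{Q_a\})$-good $(h-|J|-1)$-tree $T''$.

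Since $T'\subseteq Q_b\subseteq Q_a^0$, the union $T'\cup T''$ is an $(h-|J|)$-tree with root $Q_a$. It lies in $T_{i-1}\subseteq T_{\max J}$. We check that it is $(X_J,Y_J)$-good. Note that no chain meets both $\mathcal N(T')$ and $\mathcal N(T'')$.

Consider a $0$-chain in $X_J\cup\mathcal N(T'\cup T'')$. If it meets $\mathcal N(T'')$, then it omits $Q_a$, because $T''\subseteq Q_a^1$. So it lies in $X_J\cup\mathcal N(T'')$. Otherwise it lies in $X_{J'}\cup\mathcal N(T')$. In both cases it is not bad.

Consider a $1$-chain in $Y_J\cup\mathcal N(T'\cup T'')$. If it meets $\mathcal N(T')$, then it omits $Q_a$, because $T'\subseteq Q_a^0$. So it lies in $Y_{J'}\cup\mathcal N(T')$. Otherwise it lies in $Y_J\cup\{Q_a\}\cup\mathcal N(T'')$. Again it is not bad.\hfill$\Box$
\medskip

The case $J=\emptyset$ of the claim proves the lemma.\hfill$\Box$
\medskip

The node of $B_i$ that belongs to $X_I$ depends on $I$. This is why the proof needs complete families of intervals, and not just cliques. We next show that this stronger property passes from $H_{r-1}$ to $H_r$.

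\begin{lemma}\label{step}
Let $r\ge1$, $t\ge r+3$ and $x=g_{r-1}(t-1)$. If every $y$-tree in $V_r$ contains a clique of $H_r$ of size $t$, then $g_r(t)\le(2x)^{y+2}$.
\end{lemma}

\noindent\emph{Proof of Lemma \ref{step}.} Take $(2x)^{y+2}\ge(2x)^y(4x+1)$ pairwise disjoint nonempty intervals of $V_r$. For such an interval $A$, let $Q(A)=A$ if $|A|=1$. Otherwise let $Q(A)$ be the smallest node containing $A$. In the latter case $A$ contains the two middle points of $Q(A)$. Hence the sets $Q(A)$ are distinct, and any two of them are nested or disjoint. By Dilworth's theorem, one of the following cases occurs.
\medskip

\noindent\textbf{Case 1.} \emph{Some $(2x)^y$ of the sets $Q(A)$ are pairwise disjoint.}

If $u$ and $v$ lie in two of these sets, then their order and the value $\delta(u,v)$ depend only on the two sets. So it suffices to find a clique of size $t$ inside one transversal $S$ of the corresponding intervals. If $S$ contains a $y$-tree, we are done by hypothesis. Otherwise, Lemma~\ref{count}(ii) gives a monotone set $S'\subseteq S$ of size $x+1$. By the definition of $x$, the set $\delta(S')$ contains a clique of $H_{r-1}$ of size $t-1$. By Properties I and III, $S'$ contains a clique of size $t$.
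\medskip

\noindent\textbf{Case 2.} \emph{Some $4x+1$ of the sets $Q(A)$ are nested.}

All but the smallest of them are nodes, and each of these nodes contains all the smaller sets in one of its halves. For at least $2x$ of the nodes this is the same half. By symmetry, assume that it is the upper half. We obtain intervals $A_1,\ldots,A_{2x+1}$ with $Q(A_{i+1})\subseteq Q(A_i)^1$ for all $i\le2x$. Let $\ell_i$ be the level of $Q(A_i)$, so that $\ell_1>\cdots>\ell_{2x}$.

The interval $A_i$ contains the least point of $Q(A_i)^1$ and is disjoint from $A_{i+1}$. Hence $A_1<A_2<\cdots<A_{2x+1}$. Let $u\in A_i$ and $v\in A_{i'}$ with $i'\ge i+2$. Both vertices lie in $Q(A_i)$, and the two middle points of $Q(A_{i+1})$ lie between them. Therefore
\begin{equation}\label{window}
\ell_{i+1}\le\delta(u,v)\le\ell_i .
\end{equation}
The $x$ intervals $[\ell_{i+1},\ell_i]$ with $i\in\{1,3,\ldots,2x-1\}$ are pairwise disjoint. So there is a set $I$ of $t-1$ such indices for which they form a complete family in $V_{r-1}$. Let $S$ be any transversal of $\{A_i:i\in I\cup\{2x+1\}\}$. By (\ref{window}), $S$ is monotone and $\delta(S)$ is a transversal of that complete family. By Property III, $S$ is a clique. Thus these $t$ intervals form a complete family.\hfill$\Box$
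\medskip

Put $\lambda(0)=0$, $\lambda(1)=1$, and $\lambda(d)=\log^*d$ for $d\ge2$.

\begin{lemma}\label{height}
For all $r,d\ge0$ there is $C=C(r,d)$ such that $g_r(r+3+d)\le\twr_{\lambda(d)+1}(m^C)$.
\end{lemma}

\noindent\emph{Proof of Lemma \ref{height}.} We use induction on $r$. The case $r=0$ follows from $g_0(t)\le m+t$. Let $r\ge1$ and $t=r+3+d$. By induction,
\[
x=g_{r-1}(t-1)\le\twr_{\lambda(d)+1}(m^{O(1)}).
\]

Suppose first that $t\le2^{r+1}$, which always holds when $d=0$. By Property II, an $(r+1)$-tree has no monotone subset of size $r+3$, so it is a clique of $H_r$. Lemma~\ref{step} gives $g_r(t)\le(2x)^{r+3}$, which is of the required form.

Now suppose that $t>2^{r+1}$, so that $d\ge1$. Let $h=\lceil\log t\rceil$ and $d'=h-(r+2)\ge0$. Then
\[
2^{d'}=\frac{2^{h-1}}{2^{r+1}}<\frac{r+3+d}{2^{r+1}}\le1+\frac d4 .
\]
If $d\le4$, this gives $d'=0$. If $d\ge5$, it gives $d'\le\log d$, and we also have $\lambda(d)\ge3$. In both cases $\lambda(d')\le\lambda(d)-1$. By induction,
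\[
D=g_{r-1}(h)=g_{r-1}(r+2+d')\le\twr_{\lambda(d)}(m^{O(1)}).
\]
By Lemma~\ref{tree}, every $2D^h$-tree contains a clique of size $2^h\ge t$. Lemma~\ref{step} now yields
\[
\log g_r(t)\le(2D^h+2)\log(2x)\le\twr_{\lambda(d)}(m^{O(1)}),
\]
as required.\hfill$\Box$
\medskip

\noindent\emph{Proof of Theorem \ref{main}.} Let $r=k-3$ and $m=\lceil\log_{(k-3)}N\rceil$, so that $|V_r|\ge N$. The $k$-graph $H_r$ is $K^{(k)}_s$-free for every $s\ge s_k$. Lemma~\ref{height} with $d=t-k$ gives
\[
\alpha_t(H_r)<g_r(t)\le\twr_{j+1}(m^C).
\]
Any induced subgraph on $N$ vertices proves the first inequality of the theorem. The second holds because $m^C<\log_{(k-4)}N$ for large $N$.\hfill$\Box$
\medskip

We close this section by showing that the term $\log^*(t-k)$ cannot be removed by a better initial $3$-graph, or by a different rule for non-monotone sets.

\begin{proposition}\label{limit}
Let $4\le\log^*(t-k)\le k-4$. Let $G_0$ be any $K^{(3)}_s$-free $3$-graph on $V_0$, and put $G_i=G_{i-1}^+$. Every spanning subgraph $H$ of $G_{k-3}$ satisfies $\alpha_t(H)\ge\log_{(k+3-\log^*(t-k))}N$, where $N=|V_{k-3}|$ is large.
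\end{proposition}

\noindent\emph{Proof of Proposition \ref{limit}.} Let $r=k-3$ and $p=\log^*(t-k)-4$. We have $4s_3\le16$ and $4s_{i+1}\le2^{4s_i}$. So $s_{p+3}$ is at most a tower of $p+3$ twos, which is less than $t-k$.

By (\ref{lower}), $G_0$ has an independent set $W_0$ of size $(\log m)^{\Omega(1)}\ge\log_{(k-1)}N$. For $1\le i\le p$, let $W_i$ consist of all integers whose nonzero binary digits have their positions in $W_{i-1}$. For $p<i\le r$, let $W_i=\{2^a:a\in W_{i-1}\}$. Then
\[
|W_r|=\twr_{p+1}(|W_0|)\ge\log_{(k-1-p)}N .
\]
For every $i\ge1$, all values of $\delta$ on $W_i$ lie in $W_{i-1}$. Applying Lemma~\ref{count}(i) and Property III $p$ times, we see that $W_p$ contains no clique of $G_p$ of size $s_{p+3}$. For $i>p$ the set $W_i$ is monotone, so each further step raises the largest clique size by at most one. Hence every clique of $G_r$ in $W_r$ has fewer than $s_{p+3}+r-p<t$ vertices.\hfill$\Box$

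\section{The upper bound for $f^{(k)}_{k+2,s}(N)$}
For $t=k+2$, a tree of bounded depth already contains the required clique. So we do not need intervals, and we may start from the $3$-graphs of Dudek and Mubayi.

\begin{lemma}\label{small}
Let $k\ge4$, let $G$ be a $(k-1)$-graph, and put $x=\alpha_{k+1}(G)+1$. Then $\alpha_{k+2}(G^+)<(2x)^{k-1}$.
\end{lemma}

\noindent\emph{Proof of Lemma \ref{small}.} Let $S$ be a set of $(2x)^{k-1}$ vertices of $G^+$. If $S$ has a monotone subset $S'$ of size $x+1$, then $\delta(S')$ contains a clique of $G$ of size $k+1$. By Properties I and III, $S'$ contains a clique of size $k+2$.

Otherwise $S$ contains a $(k-1)$-tree, by Lemma~\ref{count}(ii). By rule \textbf{(I)}, it suffices to find $k+2$ vertices of this tree with no monotone $k$-subset. If $k\ge5$, take a $(k-2)$-tree inside it. This has $2^{k-2}\ge k+2$ vertices, and it has no monotone $k$-subset by Property II.

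If $k=4$, write the $3$-tree as $v_0<\cdots<v_7$. A monotone $4$-subset uses a $0$-chain or a $1$-chain of three nodes, so it contains $\{v_0,v_1\}$ or $\{v_6,v_7\}$. Deleting $v_1$ and $v_7$ leaves six vertices with no monotone $4$-subset.\hfill$\Box$
\medskip

\noindent\emph{Proof of Theorem \ref{sharp}.} The lower bound is (\ref{lower}). For the upper bound, let $m=\lceil\log_{(k-3)}N\rceil$. By (\ref{dm}), there is a $K^{(3)}_6$-free $3$-graph $G_0$ on $m$ vertices with $\alpha_5(G_0)=O(\log m)$. Put $G_i=G_{i-1}^+$.

The $k$-graph $G_{k-3}$ has at least $N$ vertices. By Property III, its clique number is bounded in terms of $k$ alone. For $k=4$ this bound is $\binom{10}{5}=252$. Applying Lemma~\ref{small} $k-3$ times gives
\[
\alpha_{k+2}(G_{k-3})\le(\log m)^{O(1)}=(\log_{(k-2)}N)^{O(1)}.
\]
Passing to an induced subgraph on $N$ vertices completes the proof.\hfill$\Box$

\end{document}
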